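\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\M{\mathbb{M}}
\def\hM{\widehat{\M}}
\def\cA{\mathcal{A}}
\def\cB{\widetilde{\mathcal{B}}}
\def\cO{\mathcal{O}}
\def\Ex{\mathbf{E}}
\def\Pb{\mathbf{P}}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\db{\bar\partial}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\op}{op}

\begin{document}

\title{Surjectivity of the Borel map in Carleman-Roumieu ultraholomorphic classes
on arbitrary compact sets of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given compact sets $E\subseteq X\subset\C$, we characterize when every Whitney jet of a
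Carleman-Roumieu class on $E$ has an ultraholomorphic extension of the same class to $X$.
For regular sequences in the sense of E.~M.~Dyn'kin nothing is assumed about the sets, and
for pairs of finite opening nothing is assumed about the weight sequence. The condition is
the existence of harmonic functions of prescribed growth in conical neighbourhoods of
$X\setminus E$. It follows that surjectivity always comes with local extension operators,
and with solutions that are holomorphic beyond $X$. For strongly regular sequences the
condition reduces to one estimate for harmonic measure, and for Gevrey sequences to
comparing the order with an index of the pair which generalizes the opening of a sector.
We also solve the Borel-Ritt problem for uniform asymptotics in every bounded simply
connected domain and for every weight sequence.
\end{abstract}

\section{Introduction}

The theorems of E.~Borel, J.~F.~Ritt and H.~Whitney assert that formal Taylor data are
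attained by actual functions. When the data are bounded in terms of a weight sequence
$\M=(M_p)_{p\in\N_0}$, one wants a function subject to the same bounds. In one variable
these questions are instances of a single problem. To a compact set $K\subset\C$ one
attaches the class $\cA_{\{\hM\}}(K)$ of formally holomorphic Whitney jets on $K$ (see
Subsection~\ref{subJets}). This is a space of formal power series if $K$ is a point, a
Denjoy-Carleman class if $K$ is an interval, and an ultraholomorphic class if $K$ is a
closed sector or disc. For compact sets $E\subseteq X$, the problem is to decide whether
the restriction, or Borel map,
$$\cB\colon\cA_{\{\hM\}}(X)\longrightarrow\cA_{\{\hM\}}(E)$$
is surjective. The closest earlier results concern three configurations.
\begin{itemize}
\item[(i)] $X$ is an interval. If $E$ is a point, H.-J.~Petzsche~\cite{Pet} showed that
surjectivity amounts to strong nonquasianalyticity. J.~Bruna~\cite{Bruna} treated
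arbitrary $E$ for strongly regular sequences.
\item[(ii)] $X$ is a sector of opening $\pi\ga$ and $E$ is its vertex. Following work of
J.-P.~Ramis~\cite{Ramis}, J.~Schmets and M.~Valdivia~\cite{SV}, V.~Thilliez~\cite{Thi} and
A.~Debrouwere~\cite{Deb}, it was proved by J.~Jim\'enez-Garrido, J.~Sanz and
G.~Schindl~\cite{JSS} that, for regular sequences, the threshold for $\ga$ is Thilliez's
index $\ga(\M)$. A constructive proof through optimal flat functions is given
in~\cite{JMSS}, and some sequences of faster growth are covered in~\cite{JLS}.
\item[(iii)] $X$ is a disc and $E$ lies on its boundary. The interpolation sets for
$A^\infty$ were found by H.~Alexander, B.~A.~Taylor and D.~L.~Williams~\cite{ATW}.
E.~M.~Dyn'kin and S.~V.~Khrushchev~\cite{DK} studied Carleman classes and settled the
Gevrey case, and G.~Ya.~Bomash~\cite{Bom} characterized inclusions between traces of
Carleman classes.
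\end{itemize}
The proofs rely on tools tied to the geometry, such as the Fourier and Laplace transforms,
ramification or explicit outer functions. The companion problem of injectivity has been
treated by potential theory in much more general regions~\cite{Man,TY}. We know of no
corresponding theory for surjectivity.

The purpose of this paper is to provide one. Let $\omega_{\M}$ be the function associated
with $\M$, and let $d_E$, $d_X$ be the distances to $E$ and $X$. Our main result,
Theorem~\ref{thMain}, says that $\cB$ is surjective if and only if for every $A>0$ there
are $B,C,\de>0$ and a harmonic function $H$ in $\{d_X<\de d_E\}$ such that
$$\omega_{\M}\Big(\frac1{Bd_E}\Big)\le H\le\omega_{\M}\Big(\frac1{Ad_E}\Big)+C .$$
For regular sequences this holds for \emph{every} pair of compact sets. For pairs of
finite opening, a notion defined by means of harmonic measure, it holds for \emph{every}
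weight sequence. An example shows that the two hypotheses cannot both be dropped. In
either case, surjectivity forces the existence of linear extension operators whose values
are holomorphic in a region $\{d_X<\de d_E\}$.

Section~\ref{secGeom} turns the condition into geometry. Every pair has an opening
$\ga(X,E)\in[0,\infty]$. The Borel map is surjective for every weight sequence with
$\ga(\M)>\ga(X,E)$, and in the Gevrey class of order $\alpha$ it is surjective exactly
when $\alpha>\ga(X,E)$. For strongly regular sequences, and again for all pairs, the exact
condition compares harmonic measure with the counting function of $\M$, scale by scale.
In Section~\ref{secSimply} we consider uniform asymptotic expansions along any closed
subset of the boundary of any bounded simply connected domain. There, with no hypothesis
on the weight sequence, surjectivity is equivalent to the existence of optimal flat
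functions.

For sufficiency we follow the scheme of~\cite{DK}, in which a pseudoanalytic
extension~\cite{Dyn} is corrected by solving a $\db$-equation; we solve it with
L.~H\"ormander's estimates. For necessity we extend the jets of Cauchy kernels, obtain
from them flat functions which are almost holomorphic near $X$, and show that these still
obey a maximum principle. That the range of the Borel map is governed by harmonic
majorants is known in the ultradifferentiable setting, see~\cite{BMT}.

We do not consider Beurling classes (see~\cite{DebB} for sectors), global extension
operators, or regions of the Riemann surface of the logarithm.

\section{Preliminaries}

\subsection{Notation}

We write $\N_0=\{0,1,2,\dots\}$, $\D(z,r)$ for an open disc, $\D=\D(0,1)$,
$\T=\partial\D$, and $\cO(\Omega)$ for the holomorphic functions in $\Omega$. The letters
$C,c$ denote positive constants that may change from line to line, and $a\asymp b$ means
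$cb\le a\le Cb$.

Throughout, $E\subseteq X$ are nonempty compact subsets of $\C$, $d:=d_E$, and
$$X_\de:=\{z\in\C:\ d_X(z)<\de\,d(z)\},\qquad 0<\de\le1/2 .$$
These sets are open, $X\setminus E\subseteq X_\de\subseteq\C\setminus E$, and
$d\le2\operatorname{diam}X$ in $X_\de$.

For a compact set $K$, a \emph{Whitney partition} is a smooth, locally finite partition of
unity $(\chi_j)$ of $\C\setminus K$ such that $\chi_j$ is supported in
$\D_j=\D(z_j,d_j/4)$, where $d_j=d_K(z_j)$, the discs $\D_j$ have bounded overlap, and
$|\nabla\chi_j|\le C/d_j$. We also fix a smooth function $\tilde d\asymp d$ in
$\C\setminus E$ with $|\nabla\tilde d|\le C$ and $|\nabla^2\tilde d|\le C/d$. For both
constructions see~\cite[Ch.~VI]{Stein}.

For $a\notin E$ put $\beta_a(z):=(1+|z-a|^2/d(a)^2)^{1/2}$. Since $d(z)\le d(a)+|z-a|$,
\begin{equation}\label{eqBeta}
d\le\sqrt2\,d(a)\beta_a,\qquad 0\le\Delta\log\beta_a\le4d^{-2}.
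\end{equation}
Given a Whitney partition for $E$, the functions $b_j:=\beta_{z_j}^{-4}\,\tilde d/d_j$
satisfy, uniformly in $j$ and $z$,
\begin{equation}\label{eqbj}
b_j\ge c\ \text{in }\D_j,\quad b_j\asymp b_j(z)\ \text{in }\D(z,d(z)/8),\quad
|\Delta\log b_j|\le Cd^{-2},\quad \sum_jb_j\le C .
\end{equation}
The first three properties follow from~\eqref{eqBeta} and the fact that $d(a)\beta_a$ is
$1$-Lipschitz. For the last one, $d_j+|z-z_j|\asymp d(z)+|z-z_j|$ gives
$b_j(z)\le Cd(z)d_j^2(d(z)+|z-z_j|)^{-3}$. By bounded overlap, the sum is at most a
constant times the area integral of $d(z)(d(z)+|z-\zeta|)^{-3}$ over $\zeta\in\C$, which
equals $\pi$.

\subsection{Weight sequences and their associated functions}

We keep the terminology of~\cite{JSS}. In the whole paper $\M$ is a \emph{weight
sequence}: $M_0=1$ and the quotients $m_p=M_{p+1}/M_p$ are positive, nondecreasing and
unbounded. We put $\hM=(p!M_p)_{p\in\N_0}$. The following conditions will appear.
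\begin{itemize}
\item[(i)] (dc): $M_{p+1}\le D^{p+1}M_p$ for some $D\ge1$. Then $\hM$ is called
\emph{regular}.
\item[(ii)] (mg): $M_{p+q}\le C^{p+q}M_pM_q$. This implies (dc).
\item[(iii)] $\ga(\M)>0$. Here $\ga(\M)$ is the supremum of those $\ga\ge0$ for which
$(m_p/(p+1)^\ga)_p$ is almost increasing. This condition is equivalent to strong
nonquasianalyticity (see~\cite[Sect.~3]{JSS}), and together with (mg) it defines the
\emph{strongly regular} sequences.
\end{itemize}
The Gevrey sequence $(p!^\alpha)_p$ of order $\alpha>0$ is strongly regular, with index
$\alpha$.

For $r>0$ let
$$h(r):=\inf_{p}M_pr^p,\qquad N(r):=\#\{p:\ m_pr\le1\},\qquad \nu(r):=N(r)+1 .$$
The sequence $p\mapsto M_pr^p$ is nonincreasing up to $p=N(r)$ and increasing afterwards.
Hence
$$\Phi(r):=\omega_{\M}(1/r):=-\log h(r)=\sum_p\log^+\frac1{m_pr}
=\int_r^\infty N(t)\frac{\dd t}t .$$
Taking the infimum over $p\ge1$, respectively over $p\ge3$, one obtains
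\begin{align}
h(r)&\le Dr\,h(Dr)&&\text{if (dc) holds},\label{eqdc}\\
h(\ep r)&\le C\ep^3h(r)&&\text{for $0<\ep\le1$ and $r$ in a bounded set}.\label{eqcube}
\end{align}
The sequence $(m_p/(p+1)^\ga)_p$ is almost increasing, for a given $\ga>0$, if and only if
\begin{equation}\label{eqIndex}
\nu(r)\le C(R/r)^{1/\ga}\nu(R),\qquad 0<r\le R .
\end{equation}
(In one direction compare the terms of index $N(R)$ and $N(r)-1$; in the other take
$r=1/m_q$ and $R=2/m_p$ for $q\ge p$.) In particular, $\ga(\M)>0$ if and only if $\nu$ is
\emph{doubling}, that is, $\nu(r/2)\le C\nu(r)$.

Finally, we set
$$\phi_A(z):=\Phi(Ad(z))=\sup_{p\in\N_0,\,x\in E}\,-\log\big(M_pA^p|z-x|^p\big),\qquad A>0 .$$
This function is nonnegative, continuous and subharmonic in $\C\setminus E$, equals
$+\infty$ on $E$, and decreases as $A$ increases.

\subsection{Jets, asymptotic expansions and the Borel map}\label{subJets}

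A \emph{jet} on a compact set $K$ is a sequence $F=(a_p)_{p\in\N_0}$ of complex functions
on $K$. We put $T^n_xF(z):=\sum_{p<n}a_p(x)(z-x)^p$. For $A>0$, let $\|F\|_A$ be the least
$C$ such that
$$|a_n(x)|\le CA^nM_n,\qquad |T_x^nF(z)-T^n_yF(z)|\le CA^nM_n(|z-x|+|z-y|)^n$$
for all $x,y\in K$, $z\in\C$ and $n\in\N_0$. The jets of finite norm form a Banach space
$\cA_A(K)$, and $\cA_{\{\hM\}}(K):=\bigcup_{A>0}\cA_A(K)$. These are the usual Whitney
jets of class $\{\hM\}$ whose Taylor polynomials are holomorphic. For $K=\{0\}$ we get the
space $\C[[z]]_{\{\M\}}$ of~\cite{JSS}. If $K$ is the closure of a bounded sector or convex
domain, Taylor's formula identifies $\cA_{\{\hM\}}(K)$, through $a_p=f^{(p)}/p!$, with the
holomorphic functions in the interior such that $|f^{(p)}|\le CA^pp!M_p$. For an interval
one gets the smooth functions with these bounds. The \emph{Borel map}
$\cB\colon\cA_{\{\hM\}}(X)\to\cA_{\{\hM\}}(E)$ is the restriction of jets.

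A function $f$ on a set $Y$ \emph{admits $F$ as a uniform asymptotic expansion, with
constants $(C,A)$}, if
$$|f(z)-T_x^nF(z)|\le CA^nM_n|z-x|^n,\qquad z\in Y,\ x\in K,\ n\in\N_0 .$$
If $Y=\C$ this implies $\|F\|_A\le C$, by the triangle inequality and by letting $z\to x$.
The converse is a form of Dyn'kin's pseudoanalytic extension~\cite{Dyn}. We include a
proof because (dc) is not assumed.

\begin{lemma}\label{lemExt}
There is a linear map $F\mapsto\widetilde F$ from $\cA_A(K)$ to the continuous functions
on $\C$ such that $\widetilde F$ admits $F$ with constants $(3\|F\|_A,6A)$, is smooth off
$K$, and satisfies there
$$|\db\widetilde F|\le C\|F\|_A\,h(6Ad_K)/d_K .$$
\end{lemma}

\begin{proof}
Take a Whitney partition for $K$ and points $x_j\in K$ with $|z_j-x_j|=d_j$. Put
$n_j=N(4Ad_j)$ and $P_j=T_{x_j}^{n_j}F$. Define $\widetilde F=\sum_j\chi_jP_j$ off $K$,
and $\widetilde F=a_0$ on $K$.

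Let $\|F\|_A=1$, $z\in\D_j$ and $x\in K$, so that $|z-x|\ge3d_j/4$ and
$|z-x_j|\le5d_j/4$. Then $|T_{x_j}^nF(z)-T_x^nF(z)|\le(3A)^nM_n|z-x|^n$. Summing over the
indices $p$ between $n$ and $n_j$, and using the monotonicity of $M_p(4Ad_j)^p$ on each
side of $n_j$, we also get
$$|P_j(z)-T^n_{x_j}F(z)|\le\sum_p2^{-p}M_p(4Ad_j)^p\le2M_n(4Ad_j)^n\le2(6A)^nM_n|z-x|^n .$$
This proves the expansion off $K$. On $K$ it follows from the definition of the norm, and
the case $n=1$ gives continuity. Finally,
$\db\widetilde F=\sum_j(P_j-T_x^nF)\,\db\chi_j$, and we choose $x$ nearest to $z$ and the
best $n$.
\end{proof}

\begin{lemma}\label{lemCauchy}
Let $F$ be a jet on $E$ with $\|F\|_B\le C_0$, and let $f\in\cO(X_\de)$ admit $F$ with
constants $(C_0,B)$. Let $J$ be the jet on $X$ given by $F$ on $E$ and by the Taylor
coefficients of $f$ on $X\setminus E$. Then $\|J\|_{48B/\de}\le9C_0$.
\end{lemma}

\begin{proof}
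Let $g=f$ in $X_\de$ and $g=\widetilde F$ elsewhere, so that $g$ admits $F$ on $\C$ with
constants $(3C_0,6B)$. Fix $n$ and $y\in X\setminus E$. Let $x\in E$ be nearest to $y$,
$r=\de d(y)/2$ and $Q=3C_0(12Bd(y))^nM_n$. The function $g_1=g-T^n_xF$ satisfies
$|g_1(z)|\le Q\,(|z-x|/2d(y))^n$ on $\C$. It is holomorphic in $\D(y,r)\subseteq X_\de$,
so its $k$-th Taylor coefficient at $y$ is at most $Qr^{-k}$ in modulus. Moreover
$g-T_y^nJ=g_1-T_y^ng_1$.

Put $t=2|z-y|/r$. If $t\le1$, the tail of the Taylor series is at most $2Qt^n$. If
$t\ge1$, then $|T^n_yg_1(z)|\le2Qt^n$ and $|g_1(z)|\le Qt^n$. Since
$3Qt^n=9C_0(48B/\de)^nM_n|z-y|^n$, the function $g$ admits $J$ on $\C$ with constants
$(9C_0,48B/\de)$.
\end{proof}

The next lemma produces flat functions from extensions.

\begin{lemma}\label{lemFlat}
For $a\notin E$ let $F_a$ be the jet on $E$ of the function $k(z)=d(a)/(z-a)$, and let
$A>0$.
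\begin{itemize}
\item[(i)] $\|F_a\|_{2A}\le2e^{\phi_A(a)}$.
\item[(ii)] Suppose $g$ admits $F_a$ on a set $Y\ni a$ with constants
$(C_0e^{\phi_A(a)},B)$, where $B\ge A$. Then the function
$\Psi_a(z):=e^{-\phi_A(a)}\big(1-(z-a)g(z)/d(a)\big)$ satisfies
$$\Psi_a(a)=e^{-\phi_A(a)},\qquad |\Psi_a|\le(C_0+1)\beta_ae^{-\phi_B}\quad\text{on }Y .$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $k(z)-T_x^nF_a(z)=k(z)\big(\frac{z-x}{a-x}\big)^n$ and
$d(a)^{-n}\le e^{\phi_A(a)}A^nM_n$.

(i) Put $t=2|z-x|/d(a)$. Outside $\D(a,d(a)/2)$ we have $|k-T_x^nF_a|\le2t^n$. Inside,
$t\ge1$ and $|T_x^nF_a|\le\sum_{p<n}(t/2)^p\le2t^n$. So the function which equals $k$
outside this disc and $0$ inside admits $F_a$ on $\C$ with constants
$(2e^{\phi_A(a)},2A)$.

(ii) Write $1-g/k=\big(\frac{z-x}{a-x}\big)^n+(T^n_xF_a-g)/k$, note that
$|1/k|\le\beta_a$, and choose $x$ nearest to $z$ and the best $n$.
\end{proof}

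\subsection{Harmonic measure and the opening of a pair}

In this subsection $\Omega\subseteq\C\setminus E$ is a bounded open set. We express
harmonic measure through planar Brownian motion $(W_t)$, with law $\Pb_z$ and expectation
$\Ex_z$ when started at $z$. The exit time from $\Omega$ is $\tau=\tau_\Omega$. Thus
$\Ex_z\,\varphi(W_\tau)$ is the integral of $\varphi$ against the harmonic measure of
$\Omega$ at $z$. We consider two conditions.
\begin{itemize}
\item[$(H_\Omega)$] For every $A>0$ there exist $B\ge A$, $C>0$ and a harmonic function
$H$ in $\Omega$ such that $\phi_B\le H\le\phi_A+C$.
\item[$(P_\Omega)$] For every $A>0$ there exist $B\ge A$ and $C>0$ such that
$\Ex_z\,\phi_B(W_\tau)\le\phi_A(z)+C$ for all $z\in\Omega$.
\end{itemize}
The letter $V$ will stand for smoothly bounded open sets with compact closure in $\Omega$.
Let $u_{B,V}$ be the continuous function in $\C\setminus E$ that is harmonic in $V$ and
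equals $\phi_B$ elsewhere. It is subharmonic, majorizes $\phi_B$ and increases with $V$.
By Harnack's theorem, $(H_\Omega)$ amounts to bounds $u_{B,V}\le\phi_A+C$ which are
uniform in $V$. Since $u_{B,V}(z)=\Ex_z\,\phi_B(W_{\tau_V})$, Fatou's lemma shows that
$(H_\Omega)$ implies $(P_\Omega)$.

For $z\in\Omega$ and $0<r\le R$ define
\begin{align*}
\hm_\Omega(z,r)&:=\Pb_z\big(d(W_t)\le r\text{ for some }t<\tau\big),\\
\varpi_\Omega(R,r)&:=\sup\{\hm_\Omega(z,r):\ z\in\Omega,\ d(z)\ge R\},
\end{align*}
with $\sup\emptyset=0$. If $d(z)>r$, the first quantity is the harmonic measure of
$\Omega\cap\{d=r\}$ in $\Omega\cap\{d>r\}$. The strong Markov property gives, for
$r\le t\le R\le d(z)$,
\begin{equation}\label{eqSub}
\hm_\Omega(z,r)\le\hm_\Omega(z,t)\,\varpi_\Omega(t,r),\qquad
\varpi_\Omega(R,r)\le\varpi_\Omega(R,t)\,\varpi_\Omega(t,r).
\end{equation}
The \emph{opening} of $\Omega$ and the \emph{opening of the pair} $(X,E)$ are
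$$\op(\Omega):=\inf\Big\{\ga>0:\ \sup_{r\le R}\,(R/r)^{1/\ga}\varpi_\Omega(R,r)<\infty\Big\},
\qquad \ga(X,E):=\inf_{\de}\op(X_\de),$$
with $\inf\emptyset=\infty$. By~\eqref{eqSub}, $\op(\Omega)<\infty$ if and only if
$\sup_r\varpi_\Omega(\lambda r,r)\le1/2$ for some $\lambda>1$. A sector of angle
$\pi\ga<2\pi$ and its vertex form a pair of opening $\ga$; see Example~\ref{exSpiral}.

Finite opening provides bounded barriers, in the spirit of A.~Ancona~\cite{Anc}.

\begin{lemma}\label{lemBarrier}
If $\op(\Omega)<\infty$, there is $C$ such that every real, locally Lipschitz function $g$
in $\Omega$ with $|g|\le d^{-2}$ is the Laplacian of some $\rho\in C^2(\Omega)$ with
$|\rho|\le C$.
\end{lemma}

\begin{proof}
It suffices to bound the Green potential $\Ex_z\int_0^\tau d(W_t)^{-2}\,\dd t$. Fix
$\lambda$ as above. Let $\sigma_1$ be the first time at which $d(W_t)\le d(z)/\lambda$.
Consider the disc of radius $d(z)/\lambda$ about a point of $E$ nearest to $z$. By
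recurrence and scaling, there is $T=T(\lambda)$ with $\Pb_z(\sigma_1\le Td(z)^2)\ge3/4$.
On the other hand, $\Pb_z(\sigma_1<\tau)\le1/2$. So $\sigma=\min(\sigma_1,Td(z)^2)$
satisfies $\Pb_z(\sigma<\tau)\le3/4$ and $\int_0^\sigma d(W_t)^{-2}\,\dd t\le T\lambda^2$.
Restarting at time $\sigma$ and iterating, we bound the potential by $4T\lambda^2$.
\end{proof}

\section{Surjectivity results for arbitrary compact sets}

We will use the following case of H\"ormander's theorem.

\begin{theo}[\cite{Hor}, Lemma 4.4.1]\label{thHor}
Let $\Omega\subseteq\C$ be open, and let $\varphi\in C^2(\Omega)$ with $\Delta\varphi>0$.
If $g\in L^2(\Omega,e^{-\varphi})$ and $\int_\Omega|g|^2e^{-\varphi}/\Delta\varphi<\infty$,
there is $v$ with $\db v=g$ and
$$\int_\Omega|v|^2e^{-\varphi}\le8\int_\Omega|g|^2e^{-\varphi}/\Delta\varphi .$$
\end{theo}

We always take the solution of least norm, which depends linearly on $g$. The main result
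of the paper is the following.

\begin{theo}\label{thMain}
Let $E\subseteq X\subset\C$ be nonempty compact sets and let $\M$ be a weight sequence.
Suppose that $\hM$ is regular or that $\ga(X,E)<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cB\colon\cA_{\{\hM\}}(X)\to\cA_{\{\hM\}}(E)$ is surjective.
\item[(ii)] For every $A>0$ there exist $B,C,\de>0$ and a harmonic function $H$ in $X_\de$
such that $\phi_B\le H\le\phi_A+C$.
\item[(iii)] For every $A>0$ there exist $B,C,\de>0$ and a linear map
$U\colon\cA_A(E)\to\cO(X_\de)$ such that $UF$ admits $F$ as a uniform asymptotic expansion
with constants $(C\|F\|_A,B)$.
\item[(iv)] For every $A>0$ there exist $B>0$ and a continuous linear extension operator
$\cA_A(E)\to\cA_B(X)$.
\end{itemize}
\end{theo}

\begin{proof}
After a dilation we may suppose $d\le1$ in $X_{1/2}$. We treat the two hypotheses
together, with the following conventions.
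\begin{itemize}
\item[(a)] If $\ga(X,E)<\infty$, fix $\de_0$ with $\op(X_{\de_0})<\infty$. By
Lemma~\ref{lemBarrier} there is a bounded $\rho\in C^2(X_{\de_0})$ with
$\Delta\rho=d^{-2}$. Put $\theta\equiv1$ and $D=1$.
\item[(b)] Otherwise (dc) holds with some constant $D$. Put $\de_0=1/2$ and $\theta=d$.
\end{itemize}
In both cases, by~\eqref{eqdc} and uniformly for bounded $t>0$,
\begin{equation}\label{eqTheta}
h(td)\le C\theta\,h(Dtd)\quad\text{in }X_{\de_0}.
\end{equation}

(i)$\implies$(ii) Fix $A$. In this part the constants do not depend on $a$, $\de$ or $V$.

\emph{Step 1: flat functions.} For each integer $k\ge1$, the jets in $\cA_k(X)$ whose
restriction lies in $\cA_{2A}(E)$ form a Banach space under the sum of the two norms. The
images of these spaces cover $\cA_{2A}(E)$. By Baire's theorem and the open mapping
theorem, one of the restriction maps is onto and open. Together with
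Lemmas~\ref{lemFlat}(i) and~\ref{lemExt}, this gives $B\ge A$ with the following property.
Each $F_a$ has an extension $J_a$ to $X$, and a continuous function $g_a$ admits $J_a$ on
$\C$ with constants $(Ce^{\phi_A(a)},B)$. Lemma~\ref{lemFlat}(ii) then provides continuous
functions $\Psi_a$ on $\C$ with
\begin{equation}\label{eqPsi1}
\Psi_a(a)=e^{-\phi_A(a)},\qquad|\Psi_a|\le C\beta_ae^{-\phi_B}.
\end{equation}
Let $\de\le\de_0/4$ and $w\in X_\de$. The closed disc $K_w$ with centre $w$ and radius
$\de d(w)$ lies in $X_{\de_0}$ and contains a point $y\in X$. Replace $g_a$ by $T_y^nJ_a$,
with the best $n$, in the definition of $\Psi_a$. We obtain a holomorphic polynomial $P$
such that
\begin{equation}\label{eqPsi2}
|\Psi_a-P|\le C\beta_a\,h(2\de Bd(w))\quad\text{on }K_w .
\end{equation}

\emph{Step 2: an auxiliary weight.} For $a\in X_{\de_0}$ let $\psi_a=5\rho-\log\beta_a$ in
case (a), and $\psi_a(z)=|z|^2+\log d(a)$ in case (b). By~\eqref{eqBeta}, and since
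$d(a)\beta_a$ is bounded in $X_{\de_0}$,
\begin{equation}\label{eqpsi}
\Delta\psi_a\ge\theta^2/d^2,\qquad\psi_a\le C-\log\beta_a,\qquad
\psi_a(a)\ge\log\theta(a)-C .
\end{equation}

\emph{Step 3: the maximum principle.} Let $V\Subset X_\de$ be smoothly bounded,
$u=u_{B,V}$ and
$$L:=\sup_{X_{\de_0}}\,(u-\phi_A+\log\theta).$$
We claim that $L\le C$ once $\de$ is small enough, independently of $V$. The function
under the supremum is nonpositive off $V$, so we may suppose that $L$ is attained at a
point $a\in V$. Put
$$q:=u+\psi_a,\qquad S:=\sup_{X_{\de_0}}|\Psi_a|e^{q}.$$
By~\eqref{eqPsi1} and~\eqref{eqpsi}, the continuous function $|\Psi_a|e^q$ is at least
$ce^L$ at $a$, and at most $C$ off $V$. Hence either $L\le C$, or $S$ is attained at a
point $w\in V$. We rule out the second possibility.

Write $d_1=d(w)$ and $\theta_1=\theta(w)$, and take $P$ as in~\eqref{eqPsi2}. On $K_w$ we
have $d_1/2\le d\le2d_1$, so the definition of $L$ gives
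$e^u\le2e^L/(\theta_1h(Ad_1/2))$. If $4\de D^3B\le A$, three applications
of~\eqref{eqTheta} and one of~\eqref{eqcube} yield
$$h(2\de Bd_1)\le C\theta_1^3\,h(2\de D^3Bd_1)\le C\theta_1^3\de^3\,h(Ad_1/2).$$
Since $\beta_ae^{\psi_a}\le C$ and $e^L\le CS$, it follows that
$$|\Psi_a-P|\,e^q\le\ep S\quad\text{on }K_w,\qquad\text{where }\ep:=C\de^3\theta_1^2 .$$
By~\eqref{eqpsi}, the function $\log|P(z)|+q(z)-\theta_1^2|z-w|^2/(16d_1^2)$ is
subharmonic near $K_w$, or identically $-\infty$. We compare its value at $w$ with its
maximum on $\partial K_w$ and find
$$(1-\ep)S\le|P(w)|e^{q(w)}\le e^{-\de^2\theta_1^2/16}(1+\ep)S .$$
As $0<\theta_1\le1$ and $\ep=C\de^3\theta_1^2$, this is impossible when $\de$ is smaller
than a fixed constant. The claim is proved.

For such $\de$, \eqref{eqTheta} gives
$u_{B,V}\le\phi_A-\log\theta+C\le\phi_{A/D}+C$ in $X_\de$. As $V$ exhausts $X_\de$, these
functions increase to a harmonic $H$ with $\phi_B\le H\le\phi_{A/D}+C$. Since $A$ was
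arbitrary, (ii) follows.

\medskip
(ii)$\implies$(iii) Fix $A$, and take $B$, $\de\le\de_0$ and $H$ with
$\phi_B\le H\le\phi_{6DA}+C$ in $X_\de$. Constants may now depend on $\de$. Let
$\|F\|_A\le1$ and $g=\db\widetilde F$. By Lemma~\ref{lemExt} and~\eqref{eqTheta},
$$|g|\le C\theta e^{-H}/d\quad\text{in }X_\de .$$
For $z\in X_{\de/2}$ the disc $\D_z:=\D(z,\de d(z)/4)$ lies in $X_\de$, and
$e^{-H}\le h(2Bd(z))$ in it. We construct a solution of $\db v=g$ in the union of these
discs, depending linearly on $F$, such that
\begin{equation}\label{eqv}
\|v\|_{L^2(\D_z)}\le Cd(z)\,h(2DBd(z)),\qquad z\in X_{\de/2}.
\end{equation}

In case (b), Theorem~\ref{thHor} with $\varphi=|z|^2-2H$ gives $v$ with
$\int_{X_\de}|v|^2e^{2H}\le C$. Then~\eqref{eqv} follows from~\eqref{eqdc}.

In case (a), take a Whitney partition for $E$ and put
$$\varphi_j=-2H+2\log(b_j\tilde d)+C_1\rho .$$
By~\eqref{eqbj} we can choose $C_1$ so that $\Delta\varphi_j\ge d^{-2}$ for all $j$. Since
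$\rho$ is bounded, Theorem~\ref{thHor} gives $v_j$ with $\db v_j=\chi_jg$ in $X_\de$ and
$$\int_{X_\de}\frac{|v_j|^2e^{2H}}{b_j^2d^2}
\le C\int_{\D_j\cap X_\de}\frac{|g|^2e^{2H}}{b_j^2}\le C\int_{\D_j}d^{-2}\le C .$$
Hence $\|v_j\|_{L^2(\D_z)}\le Cb_j(z)d(z)h(2Bd(z))$. As $\sum_jb_j\le C$, the sum
$v=\sum_jv_j$ satisfies~\eqref{eqv}.

By Weyl's lemma, $UF:=\widetilde F-v$ is holomorphic. Let $z\in X_{\de/2}$ and $x\in E$.
The mean value property of $UF-T_x^nF=(\widetilde F-T^n_xF)-v$ in $\D_z$ gives
$$|UF(z)-T_x^nF(z)|\le3(12A)^nM_n|z-x|^n+Ch(2DBd(z)),$$
and the last term is at most $C(2DB)^nM_n|z-x|^n$. This is (iii), in $X_{\de/2}$.

\medskip
(iii)$\implies$(iv) is Lemma~\ref{lemCauchy}, and (iv)$\implies$(i) is clear.
\end{proof}

The implication (i)$\implies$(iii) is an overconvergence statement: if all jets extend to
$X$, then each of them extends holomorphically to a conical neighbourhood of
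$X\setminus E$. This is the reason for the strict inequalities in the next section.

The criterion may fail when neither of the two hypotheses holds.

\begin{exam}
Let $m_p=e^{p^3}$, $r_p=(m_{p-1}m_p)^{-1/2}$, $\ep_p=(m_{p-1}/m_p)^{1/2}$, $E=\{0\}$ and
$$X=\overline{\D(0,1/4)}\setminus\bigcup_{p\ge2}\D(r_p,r_p/2).$$
We show that (i) holds and (ii) does not.

The function $f_p(z)=z^p(1-z/r_p)^{-p}$ satisfies $|f_p|\le(5\min(|z|,r_p))^p$ in
$X_{1/8}$, and its $n$-th Taylor coefficient at $0$ is at most $2^nr_p^{p-n}$.
Distinguishing $|z|\le r_p/4$ from $|z|\ge r_p/4$, we see that its Taylor remainder of
order $n$ is at most $3\cdot5^{p+n}r_p^{p-n}|z|^n$ in $X_{1/8}$. Moreover,
$M_pr_p^{p-n}\le\ep_p^{|n-p|}M_n$. Given $A\ge1$, take $p_0$ large. Then, whenever
$\sup_p|c_p|/(A^pM_p)<\infty$, the sum $\sum_{p\ge p_0}c_pf_p$ has a uniform asymptotic
expansion in $X_{1/8}$, with constants $(C,25A)$. In this weighted supremum norm, the map
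from $(c_p)_{p\ge p_0}$ to the coefficients of the expansion differs from the identity by
at most $\sum_{p\ge p_0}2^{p+1}\ep_p<1$. So it is invertible. Adding polynomials and using
Lemma~\ref{lemCauchy}, we obtain (i).

Suppose $H$ is as in (ii), and let $t_p=1/(Bm_p)$. For large $p$ the annulus
$|\log(|z|/t_p)|\le p^2$ lies in $X$. The circular means of $H$ are affine in $\log|z|$
there, so the mean over $|z|=t_p$ is at least
$$\tfrac12\Phi(Bt_pe^{p^2})+\tfrac12\Phi(Bt_pe^{-p^2})\ge\Phi(Bt_p)+p^2/2 .$$
This contradicts $H\le\phi_A+C$, because $\Phi(At_p)-\Phi(Bt_p)=O(p)$.
\end{exam}

\section{Geometric conditions for surjectivity}\label{secGeom}

Let again $\Omega\subseteq\C\setminus E$ be bounded and open. We say that $\M$ satisfies
$(\ga_\Omega)$ if there exist $C,\ep>0$ such that
\begin{equation}
\varpi_\Omega(R,r)\,\frac{\nu(r)}{\nu(R)}\le C\Big(\frac rR\Big)^{\ep},\qquad0<r\le R .
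\tag{$\ga_\Omega$}
\end{equation}
This implies $\op(\Omega)<\infty$. Denote the left-hand side by $Q_\Omega(R,r)$.
By~\eqref{eqSub} it is submultiplicative. So, when $\nu$ is doubling, $(\ga_\Omega)$ holds
if and only if
\begin{equation}\label{eqOneStep}
\sup_{r>0}Q_\Omega(\lambda r,r)\le1/2\quad\text{for some }\lambda>1 .
\end{equation}

\begin{lemma}\label{lemGammaH}
If $\ga(\M)>0$, then $(\ga_\Omega)$ implies $(H_\Omega)$.
\end{lemma}

\begin{proof}
It suffices to consider $A\ge1$. Let $B=\lambda A$ with $\lambda\ge2$, $z\in V$ and
$R=d(z)$. We have
$$u_{B,V}(z)\le\Phi(BR)+\int_0^RN(Br)\varpi_\Omega(R,r)\frac{\dd r}r,\qquad
\phi_A(z)=\Phi(BR)+\int_{R/\lambda}^RN(Br)\frac{\dd r}r .$$
Therefore
$$u_{B,V}(z)-\phi_A(z)\le\int_0^RN(At)\,\varpi_\Omega(R,t/\lambda)\frac{\dd t}t
-\int_{R/\lambda}^{2R/\lambda}N(Br)\big(1-\varpi_\Omega(R,r)\big)\frac{\dd r}r .$$
By~\eqref{eqSub} and $(\ga_\Omega)$,
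$\varpi_\Omega(R,t/\lambda)\le C\lambda^{-\ep}\varpi_\Omega(R,t)$, and so the first
integral is at most $C\lambda^{-\ep}\nu(R)$. Since $\nu$ is doubling, this is at most
$\nu(2AR)/3$ for large $\lambda$, independently of $R$. The second integral is at least
$N(2AR)/3$ for large $\lambda$. Hence $u_{B,V}\le\phi_A+1/3$.
\end{proof}

For the converse we need harmonic measure not to escape to much larger scales, in the
sense that
\begin{equation}
\sup_{z\in\Omega}\ \Ex_z\log\beta_z(W_\tau)<\infty .\tag{$T_\Omega$}
\end{equation}
This holds if $\op(\Omega)<\infty$. Indeed, by~\eqref{eqBeta} and Lemma~\ref{lemBarrier},
$\log\beta_z$ then differs from a bounded harmonic function by at most a constant
independent of $z$, and it vanishes at $z$.

\begin{lemma}\label{lemPGamma}
Suppose $(P_\Omega)$ and $(T_\Omega)$ hold. Then $\op(\Omega)<\infty$. If moreover
$\ga(\M)>0$, then $(\ga_\Omega)$ holds.
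\end{lemma}

\begin{proof}
Put $Z=d(W_\tau)$. By $(T_\Omega)$ and~\eqref{eqBeta}, $\Ex_z\log^+(Z/d(z))\le C$. So there
is $\Lambda>1$ with $\Pb_y(Z<\Lambda d(y))\ge1/2$ for all $y\in\Omega$, and the strong
Markov property gives
\begin{equation}\label{eqExit}
\Pb_z(Z<r)\le\hm_\Omega(z,r)\le2\,\Pb_z(Z<\Lambda r).
\end{equation}
Take $B$ from $(P_\Omega)$ for $A=1$, and write $s=d(z)$. Then
\begin{align*}
\Phi(BZ)-\Phi(Bs)&\ge\int_0^sN(Br)\mathbf 1_{\{Z<r\}}\frac{\dd r}r-N(Bs)\log^+(Z/s),\\
\Phi(s)-\Phi(Bs)&\le N(s)\log B .
\end{align*}
Taking expectations, we obtain
\begin{equation}\label{eqInt}
\int_0^sN(Br)\,\Pb_z(Z<r)\frac{\dd r}r\le C\nu(s).
\end{equation}
As $d$ is bounded in $\Omega$, there is $c\in(0,1)$ such that
$N(Br)\ge\nu(Br)/2\ge\nu(s)/2$ for $r\le cs$. Hence $\Pb_z(Z<r)\log(cs/r)\le C$, and
by~\eqref{eqExit} we get $\op(\Omega)<\infty$.

Suppose now that $\nu$ is doubling. Then~\eqref{eqExit} and~\eqref{eqInt}, with the
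trivial bound for $r\ge cs/\Lambda$, give
\begin{equation}\label{eqInt2}
\int_0^{d(z)}\nu(t)\hm_\Omega(z,t)\frac{\dd t}t\le C\nu(d(z)).
\end{equation}
We pass to power decay as in R.~Datko's stability theorem~\cite{Datko}. Integrating only
over $[r,2r]$ shows that $\nu(r)\hm_\Omega(z,r)\le C\nu(d(z))$ for $r\le d(z)/2$, and this
is trivial for $d(z)/2\le r\le d(z)$. So $Q_\Omega$ is bounded. For
$r\le t\le R\le d(z)$, \eqref{eqSub} now gives
$\nu(r)\hm_\Omega(z,r)\le C\nu(t)\hm_\Omega(z,t)$. Integrating over $t\in[r,R]$ and
using~\eqref{eqInt2}, we find $Q_\Omega(R,r)\log(R/r)\le C$. Thus~\eqref{eqOneStep} holds.
\end{proof}

\begin{theo}\label{thGeom}
Let $E\subseteq X\subset\C$ be nonempty compact sets, and let $\ga(\M)>0$. Consider the
statements:
\begin{itemize}
\item[(i)] $\cB\colon\cA_{\{\hM\}}(X)\to\cA_{\{\hM\}}(E)$ is surjective.
\item[(ii)] $\M$ satisfies $(\ga_{X_\de})$ for some $\de>0$.
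\end{itemize}
Then (ii) implies (i). The two are equivalent if $\M$ is strongly regular or if
$\ga(X,E)<\infty$.
\end{theo}

\begin{proof}
If (ii) holds, then $\ga(X,E)<\infty$, and Lemma~\ref{lemGammaH} and Theorem~\ref{thMain}
give (i).

Assume (i). Under either hypothesis, Theorem~\ref{thMain} gives $B\ge1$, $\de$ and a
harmonic $H$ with $\phi_B\le H\le\phi_1+C$ in $X_\de$. This yields the case $A=1$ of
$(P_{X_\de})$, which is the only one used in the proof of Lemma~\ref{lemPGamma}. So it is
enough to ensure that $\op(X_\de)<\infty$, since this implies $(T_{X_\de})$. If
$\ga(X,E)<\infty$, we just decrease $\de$.

If (mg) holds, then $m_p^p\le M_{2p}/M_p\le C^pM_p$. Taking $p=N(r)$ we get
$\Phi(r)\le\log(m_p^p/M_p)\le CN(r)$. As $N(r)=-r\Phi'(r)$ almost everywhere, it follows
that $\Phi(r)\ge(R/r)^c\,\Phi(R)$ for $r\le R$. Also, for small $R$, doubling gives
$\Phi(R)+1\le CN(eBR)\le C\Phi(BR)$. Since $H$ is a nonnegative harmonic majorant of
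$\phi_B$, we have $\hm_{X_\de}(z,r)\,\Phi(Br)\le H(z)$. Therefore
$$\varpi_{X_\de}(R,r)\le\frac{\Phi(R)+C}{\Phi(Br)}\le C\Big(\frac rR\Big)^c$$
for small $R$. Since $d$ is bounded in $X_\de$, we conclude that $\op(X_\de)<\infty$.
\end{proof}

\begin{coro}\label{corIndex}
Let $E\subseteq X\subset\C$ be arbitrary nonempty compact sets.
\begin{itemize}
\item[(i)] The Borel map is surjective for every weight sequence with $\ga(\M)>\ga(X,E)$.
\item[(ii)] For the Gevrey sequence of order $\alpha>0$, it is surjective if and only if
$\alpha>\ga(X,E)$.
\end{itemize}
\end{coro}

\begin{proof}
By~\eqref{eqIndex}, $\ga(\M)>\op(\Omega)$ implies $(\ga_\Omega)$. In the Gevrey case
$\nu(r)\asymp r^{-1/\alpha}$ for bounded $r$, so $(\ga_\Omega)$ is equivalent to
$\alpha>\op(\Omega)$. Now apply Theorem~\ref{thGeom}.
\end{proof}

Under a mild condition on $X$, the sets $X_\de$ can be replaced by the interior of $X$. To
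see this we consider uniform asymptotics. We say that an open set $\Omega$ has the
\emph{Borel-Ritt property along $E$} if every $F\in\cA_{\{\hM\}}(E)$ is a uniform
asymptotic expansion of some $f\in\cO(\Omega)$.

\begin{lemma}\label{lemBRP}
If $\Omega$ has the Borel-Ritt property along $E$ and $(T_\Omega)$ holds, then
$(P_\Omega)$ holds.
\end{lemma}

\begin{proof}
Fix $A$. For each integer $k\ge1$, the pairs $(f,F)\in\cO(\Omega)\times\cA_{2A}(E)$ such
that $f$ admits $F$ with constants $(C,k)$, for some $C$, form a Banach space. As in
Step~1 of the proof of Theorem~\ref{thMain}, we obtain $B\ge A$ and, for $a\in\Omega$,
functions $\Psi_a$ satisfying~\eqref{eqPsi1} in $\Omega$. They are now holomorphic, so
$$-\phi_A(a)=\log|\Psi_a(a)|\le C+\Ex_a\log\beta_a(W_{\tau_V})-\Ex_a\,\phi_B(W_{\tau_V}).$$
Let $V$ exhaust $\Omega$, and use dominated convergence and Fatou's lemma.
\end{proof}

We say that $X$ satisfies the \emph{exterior corkscrew condition} if there is
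$c_0\in(0,1)$ such that every disc $\D(y,s)$ with $y\notin\operatorname{int}X$ contains a
point at distance at least $c_0s$ from $X$. Compact convex sets, closures of bounded
Lipschitz domains or quasidiscs, and compact subsets of quasicircles are examples.

\begin{theo}\label{thCork}
Let $X$ satisfy the exterior corkscrew condition, $G=\operatorname{int}X$,
$E\subseteq\partial X$ and $\ga(\M)>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cB\colon\cA_{\{\hM\}}(X)\to\cA_{\{\hM\}}(E)$ is surjective.
\item[(ii)] $G$ has the Borel-Ritt property along $E$.
\item[(iii)] $\M$ satisfies $(\ga_G)$.
\end{itemize}
Moreover, $\ga(X,E)=\op(G)$.
\end{theo}

\begin{proof}
(i)$\implies$(ii) If $J$ extends $F$ to $X$, the function $\widetilde J$ admits $F$ and is
complex differentiable at every point of $G$.

(ii)$\implies$(iii) By Lemmas~\ref{lemBRP} and~\ref{lemPGamma} it suffices to check
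$(T_G)$. Let $a\in G$. The corkscrew condition at a point of $E$ nearest to $a$ gives $a'$
with $|a-a'|\le2d(a)$ and $d_X(a')\ge c_0d(a)$. Then $d(a)\beta_a(z)\le C|z-a'|$ on $X$,
and $\Ex_a\log|W_\tau-a'|=\log|a-a'|$. This proves $(T_G)$.

(iii)$\implies$(i) We claim that there are $C,\eta>0$, depending only on $c_0$, such that
\begin{equation}\label{eqCompare}
\varpi_{X_\de}(R,r)\le\varpi_G(R,2r)+C\de^\eta,\qquad R\ge2r .
\end{equation}
Consider a path that starts in $\{d\ge R\}$ and reaches $\{d\le r\}$ inside $X_\de$, but
does not reach $\{d\le2r\}$ before leaving $G$. Its first position $y$ outside $G$
satisfies $d(y)\ge2r$. So it must afterwards reach distance $d(y)/2$ from $y$ without
leaving $X_\de$. For $4\de d(y)/c_0\le s\le d(y)/8$, the corkscrew condition gives a disc
of radius $c_0s/2$, centred in $\D(y,s)$, which misses $X_\de$. Brownian motion started on
$\partial\D(y,s)$ hits this disc before $\partial\D(y,4s)$ with probability at least $c$.
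We apply this to radii $s$ in geometric progression of ratio $4$, and the strong Markov
property gives~\eqref{eqCompare}.

By (iii), \eqref{eqCompare} and doubling,
$Q_{X_\de}(\lambda r,r)\le C\lambda^{-\ep}+C_\lambda\de^\eta$. Choosing first $\lambda$
and then $\de$, we get~\eqref{eqOneStep} for $X_\de$, and Theorem~\ref{thGeom} applies.

The last assertion follows by comparing (iii) with Corollary~\ref{corIndex}(ii) for Gevrey
sequences.
\end{proof}

\begin{exam}\label{exSpiral}
Let $\ga(\M)>0$. If $X$ lies on a line or on a quasicircle, then $G=\emptyset$, and the
Borel map is surjective for every $E$. For intervals this contains the extension theorems
in~\cite{Pet,Bruna} mentioned in the introduction.

Next let $0<\ga<2$, $b\in\R$, $E=\{0\}$, and let $X$ be the closure of the spiral sector
$$G=\{re^{i(b\log r+t)}:\ 0<r<1,\ |t|<\pi\ga/2\}.$$
A logarithm maps $G$ onto a half-strip of width $\pi\ga/\sqrt{1+b^2}$. Along its axis, the
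images of the circles of radii $R$ and $r$ are $\sqrt{1+b^2}\log(R/r)$ apart. Hence
$\varpi_G(R,r)\asymp(r/R)^{(1+b^2)/\ga}$ for $r\le R\le1/2$. By~\eqref{eqIndex}, the Borel
map is surjective if and only if $\ga<(1+b^2)\ga(\M)$. For $b=0$ this agrees with the
threshold in~\cite{JSS} and with the strict inequality conjectured there.
\end{exam}

\section{Simply connected domains}\label{secSimply}

For uniform asymptotics in a simply connected domain, no condition on the boundary or on
the weight sequence is needed. The functions in item (iii) below are the analogues of the
optimal flat functions in sectors of~\cite{Thi,JMSS}.

\begin{theo}\label{thSimply}
Let $G$ be a bounded simply connected domain, $E\subseteq\partial G$ a nonempty closed
set, and $\M$ any weight sequence. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ has the Borel-Ritt property along $E$.
\item[(ii)] $(P_G)$ holds.
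\item[(iii)] For every $A>0$ there exist $B,c>0$ and $\Psi\in\cO(G)$ such that
$c\,h(Ad)\le|\Psi|\le h(Bd)$.
\end{itemize}
\end{theo}

\begin{proof}
Beurling's projection theorem~\cite[Ch.~III]{GM} gives, in any simply connected domain,
$\Pb_z\big(|W_\tau-z|>\lambda\,d_{\partial G}(z)\big)\le C\lambda^{-1/2}$. Since
$d_{\partial G}\le d$, condition $(T_G)$ holds. So (i)$\implies$(ii) is
Lemma~\ref{lemBRP}.

(ii)$\implies$(iii) The function $H(z)=\Ex_z\,\phi_B(W_\tau)$ is harmonic and at most
$\phi_A+C$. A univalent function without zeros in $\D$ is
outer~\cite[Thm.~3.17]{Duren}, so $\log|z-x|=\Ex_z\log|W_\tau-x|$ for $x\in E$. The
expression of $\phi_B$ as a supremum then shows that $H\ge\phi_B$. Take $\Psi\in\cO(G)$
with $|\Psi|=e^{-H}$.

(iii)$\implies$(i) The functions $-\log|\Psi|$ show that $(H_G)$ holds, and therefore
$(P_G)$. By Lemma~\ref{lemPGamma}, $\op(G)<\infty$. By Lemma~\ref{lemBarrier}
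and~\eqref{eqbj}, each $\log b_j$ differs from a harmonic function in $G$ by at most a
fixed constant. Hence there are $k_j\in\cO(G)$ with $|k_j|\asymp b_j$.

Let $F\in\cA_A(E)$, and take $\Psi$ as in (iii) for $6A$. The function
$g_j=\chi_j\db\widetilde F/(k_j\Psi)$, extended by zero outside $G$, is supported in
$\D_j$ and bounded by $C/d_j$. So the Cauchy transforms $v_j=g_j*\frac1{\pi z}$ are
continuous and uniformly bounded. Then $v=\Psi\sum_jk_jv_j$ satisfies
$\db v=\db\widetilde F$ and $|v|\le Ch(Bd)$ in $G$. The function $\widetilde F-v$ is
holomorphic in $G$ and admits $F$.
\end{proof}

Strong nonquasianalyticity is necessary in every sector (see~\cite[Lemma~3.2]{JSS}), but
it is not necessary in general domains. Take $m_p=\log(e+p)$, so that $\ga(\M)=0$ and
$\log\Phi(r)\sim1/r$ as $r\to0$. In the cusp
$G=\{1/w:\ \operatorname{Re}w>1,\ |\operatorname{Im}w|<1\}$, with $E=\{0\}$ and $A\ge1$,
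the function $\Psi(z)=\exp(-Ce^{1/(2Az)})$ satisfies (iii) with $B=3A$ if $C$ is large.

We end with the disc, where the conditions become purely metric. The next statement makes
no assumption on the weight sequence; compare with~\cite{DK,Bom}. For $E\subseteq\T$, let
$\kappa_E(R,r)$ be the largest number of points of $E$, at mutual distances at least $r$,
that lie in one arc of length $R$.

\begin{theo}
Let $E\subseteq\T$ be closed and nonempty, and let $\M$ be any weight sequence. The
following are equivalent:
\begin{itemize}
\item[(i)] $\cB\colon\cA_{\{\hM\}}(\overline\D)\to\cA_{\{\hM\}}(E)$ is surjective.
\item[(ii)] $\D$ has the Borel-Ritt property along $E$.
\item[(iii)] There exist $C,\ep>0$ such that
$\kappa_E(R,r)\,\nu(r)\le C(R/r)^{1-\ep}\nu(R)$ for $0<r\le R\le1$.
\end{itemize}
\end{theo}

\begin{proof}
We first show that each statement implies $\ga(\M)>0$. For (iii) this is clear, since
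$\kappa_E\ge1$. As before, (i) implies (ii). Assume (ii) and, after a rotation, $1\in E$.
Apply $(P_\D)$ with $A=1$ at $z=1-R$, where $0<R\le1$. Since $d(\zeta)\le|\zeta-1|$, we get
$$\sum_p\Big(\Ex_z\log^+\frac1{Bm_p|W_\tau-1|}-\log^+\frac1{Bm_pR}\Big)
\le\Phi(R)-\Phi(BR)+C\le C\nu(R).$$
Every term is nonnegative by Jensen's inequality, because $\Ex_z\log|W_\tau-1|=\log R$. The
terms with $1/R<m_p\le2/R$ are at least $\Pb_z(|W_\tau-1|<R/(4B))\log2\ge c$. Hence
$N(R/2)-N(R)\le C\nu(R)$, and $\nu$ is doubling.

By Theorem~\ref{thCork}, it remains to see that
$$\varpi_\D(R,r)\asymp\kappa_E(R,r)\,r/R,\qquad0<r\le R\le1 .$$
Let $E_r=\{\zeta\in\T:\ d(\zeta)<r\}$, and let $\Lambda$ be as in~\eqref{eqExit}, whose
proof used only $(T_\D)$. The suprema of the lengths of $I\cap E_r$ and of
$I\cap E_{\Lambda r}$, over the arcs $I$ of length $R$, are both comparable to
$r\kappa_E(R,r)$.

For the lower bound, let $z$ be $1-R$ times the midpoint of $I$. Then $d(z)\ge R$, the
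Poisson kernel at $z$ is at least $c/R$ on $I$, and we apply~\eqref{eqExit}. The upper
bound is trivial if $R\le2\Lambda r$. Otherwise, if $d(z)\ge R$, the set $E_{\Lambda r}$
is at distance at least $R/2$ from $z$. So the Poisson kernel at $z$ varies by a bounded
factor on each arc of length at most $R/4$ that meets $E_{\Lambda r}$. Partition $\T$ into
arcs of length between $R/8$ and $R/4$ and sum over them. This gives
$\Pb_z(W_\tau\in E_{\Lambda r})\le C\kappa_E(R,r)r/R$, and~\eqref{eqExit} concludes the
proof.
\end{proof}

For the Gevrey sequence of order $\alpha$, (iii) says that the Assouad dimension of $E$ is
less than $1-1/\alpha$, which is an equivalent form of the criterion of Dyn'kin and
Khrushchev. If $\ga(\M)=\infty$, as for $M_p=q^{p^2}$ with $q>1$, it says that this
dimension is less than $1$, that is, that $E$ is porous in $\T$.

\begin{thebibliography}{99}\small

\bibitem{ATW} H. Alexander, B. A. Taylor, D. L. Williams, The interpolating sets for
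$A^\infty$, J. Math. Anal. Appl. 36 (1971), 556--566.

\bibitem{Anc} A. Ancona, On strong barriers and an inequality of Hardy for domains in
$\R^n$, J. London Math. Soc. 34 (1986), 274--290.

\bibitem{Bom} G. Ya. Bomash, The non-classical interpolation by analytic functions smooth
up to the boundary, J. Soviet Math. 36 (1987), 301--314.

\bibitem{BMT} J. Bonet, R. Meise, B. A. Taylor, On the range of the Borel map for classes
of non-quasianalytic functions, in: Progress in Functional Analysis, North-Holland, 1992,
97--111.

\bibitem{Bruna} J. Bruna, An extension theorem of Whitney type for non-quasianalytic
classes of functions, J. London Math. Soc. 22 (1980), 495--505.

\bibitem{Datko} R. Datko, Uniform asymptotic stability of evolutionary processes in a
Banach space, SIAM J. Math. Anal. 3 (1972), 428--445.

\bibitem{Deb} A. Debrouwere, Solution to the Stieltjes moment problem in Gelfand-Shilov
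spaces, Studia Math. 254 (2020), 295--323.

\bibitem{DebB} A. Debrouwere, The Borel-Ritt problem in Beurling ultraholomorphic classes,
arXiv:2006.16175.

\bibitem{Duren} P. L. Duren, Theory of $H^p$ Spaces, Academic Press, 1970.

\bibitem{Dyn} E. M. Dyn'kin, Pseudoanalytic extension of smooth functions. The uniform
scale, Amer. Math. Soc. Transl. (2) 115 (1980), 33--58.

\bibitem{DK} E. M. Dyn'kin, S. V. Khrushchev, Interpolation by analytic functions smooth
up to the boundary, J. Soviet Math. 14 (1980), 1066--1077.

\bibitem{GM} J. B. Garnett, D. E. Marshall, Harmonic Measure, Cambridge Univ. Press, 2005.

\bibitem{Hor} L. H\"ormander, An Introduction to Complex Analysis in Several Variables,
3rd ed., North-Holland, 1990.

\bibitem{JLS} J. Jim\'enez-Garrido, A. Lastra, J. Sanz, Extension operators for some
ultraholomorphic classes defined by sequences of rapid growth, Constr. Approx. (2023),
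doi:10.1007/s00365-023-09663-z.

\bibitem{JMSS} J. Jim\'enez-Garrido, I. Miguel-Cantero, J. Sanz, G. Schindl, Optimal flat
functions in Carleman-Roumieu ultraholomorphic classes in sectors, Results Math. 78
(2023), art. 98.

\bibitem{JSS} J. Jim\'enez-Garrido, J. Sanz, G. Schindl, Surjectivity of the asymptotic
Borel map in Carleman-Roumieu ultraholomorphic classes defined by regular sequences,
RACSAM 115 (2021), art. 181; arXiv:2007.06310.

\bibitem{Man} S. Mandelbrojt, S\'eries adh\'erentes, r\'egularisation des suites,
applications, Gauthier-Villars, 1952.

\bibitem{Pet} H.-J. Petzsche, On E. Borel's theorem, Math. Ann. 282 (1988), 299--313.

\bibitem{Ramis} J.-P. Ramis, D\'evissage Gevrey, Ast\'erisque 59--60 (1978), 173--204.

\bibitem{SV} J. Schmets, M. Valdivia, Extension maps in ultradifferentiable and
ultraholomorphic function spaces, Studia Math. 143 (2000), 221--250.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of
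Functions, Princeton Univ. Press, 1970.

\bibitem{Thi} V. Thilliez, Division by flat ultradifferentiable functions and sectorial
extensions, Results Math. 44 (2003), 169--188.

\bibitem{TY} K. V. Trunov, R. S. Yulmukhametov, Quasianalytic Carleman classes on bounded
domains, St. Petersburg Math. J. 20 (2009), 289--317.

\end{thebibliography}

\end{document}
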